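# Sharp Ricci pinching for generalized Calabi–Yau manifolds and its extremal six-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bedulli and Vezzoni proved that an Einstein symplectic half-flat six-manifold is Calabi–Yau. We extend this local theorem to all generalized Calabi–Yau manifolds in every dimension. In dimension six we extend it to Chern–Einstein structures of either sign. On compact manifolds we strengthen it to a Ricci pinching inequality, sharp in dimensions divisible by six. We show that non-Kähler six-dimensional extremals are symplectic half-flat up to a double cover, and we classify them under a sign condition on the Nijenhuis tensor. They come from twistor spaces or from maximal surfaces in $\mathbb H^{2,2}$. The second family contains compact non-Kähler static solutions of symplectic curvature flow that are not locally homogeneous.

## 1. Introduction

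Throughout, $(M^{2n},g,J,\omega)$ is a connected almost Kähler manifold with $n\ge2$. We write $s$ for the scalar curvature, $\mathcal R$ for the curvature operator, and $\rho^*=\mathcal R(\omega)$ for the $*$-Ricci form. We write $\gamma$ for the Chern–Ricci form, which is closed and represents $2\pi c_1$, and put $h=\langle\gamma,\omega\rangle$.

A *generalized Calabi–Yau* (GCY) structure, in the sense used in [BV], consists in addition of a unit $(n,0)$-form $\Psi$ with $\bar\partial\Psi=0$. This forces $\gamma=0$. Conversely, if $\gamma=0$, such a form exists locally. For $n=3$, the structure is *symplectic half-flat* (SHF) if $d\,\mathrm{Im}\Psi=0$. These are the "special GCY" structures of [BV].

### Previous results

From their formula for the Ricci tensor, Bedulli and Vezzoni [BV] deduced that an Einstein SHF six-manifold is Calabi–Yau, with no compactness assumption. A *compact* Einstein almost Kähler manifold is Kähler if $s\ge0$ (Sekigawa [Se]) or if $c_1=0$ (Drăghici [Dr]). Without compactness, there are complete non-Kähler Einstein examples in every even dimension at least six [ADM]. In dimension four there are local examples in which $\rho^*$ is pointwise proportional to $\omega$ [NP, OSY].

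A natural weakening of the Einstein condition is that the Ricci tensor be $J$-invariant. This is the critical point equation of Blair and Ianuş [BI]. If also $\gamma=\kappa\omega$ for a constant $\kappa$, the structure is a *static* solution of symplectic curvature flow [ST].

In dimension four, static solutions are Kähler–Einstein if they are compact [ST], or merely complete [Ba2]. In higher dimensions, twistor spaces give non-Kähler examples [DM, Po]. Podestà and Raffero [PR] classified the SHF manifolds that are homogeneous under a noncompact semisimple group and showed that their Ricci tensors are $J$-invariant. To my knowledge, all previously known compact non-Kähler static six-manifolds are locally homogeneous.

### New results

**Theorem 1.** Let $M^{2n}$ be an Einstein almost Kähler manifold, not necessarily compact or complete.

(a) If $\gamma$ is $J$-invariant and $h$ is a nonnegative constant, then $M$ is Kähler. In particular, every Einstein GCY manifold, of any dimension, is Calabi–Yau.

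(b) If $n=3$ and either $\gamma$ or $\rho^*$ is pointwise proportional to $\omega$, then $M$ is Kähler. No sign assumption is needed.

**Theorem 2.** If $M^{2n}$ is compact and $\gamma=0$, then the trace-free Ricci tensor satisfies
$$\int_M|\mathrm{Ric}_0|^2\ \ge\ \frac1n\int_M s^2 .$$
The constant is optimal whenever $3$ divides $n$. For $n=3$, equality holds if and only if $\mathrm{Ric}$ is $J$-invariant.

**Theorem 3.** Let $M^6$ be compact with $2\pi c_1=\kappa[\omega]$ in real cohomology, where $\kappa\ge0$. Suppose that $\mathrm{Ric}$ is $J$-invariant and that $s$ or $h$ is constant. Then $\gamma=\kappa\omega$, and one of the following holds.

* $M$ is Kähler–Einstein.
* $\kappa=0$, $s$ is a negative constant, and the given structure extends to an SHF structure on $M$ or on a double cover.

In particular, compact static six-manifolds with $\kappa>0$ are Kähler–Einstein.

**Theorem 4.** There are compact non-Kähler SHF six-manifolds with $J$-invariant Ricci tensor whose metrics are not locally homogeneous. They are $T^4$-bundles over closed surfaces.

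The Nijenhuis tensor of an SHF structure is encoded by a trace-free Hermitian endomorphism $A$ of $T^{1,0}M$, defined in §2. Up to a constant factor, $A$ is the torsion form $\sigma_2$ of [BV].

**Theorem 5.** Let $M^6$ be a compact non-Kähler SHF manifold with $J$-invariant Ricci tensor. Suppose that $\det A$ does not take both signs. (This holds, for instance, if the Nijenhuis tensor has constant rank.) Then $A$ has constant eigenvalues. Up to scale and the sign of $\Psi$, exactly one of the following holds.

(T) $M$ is the twistor space of a compact Einstein four-manifold $X$ with $W^+=0$ and $s_X=-12$, with the structure of §5.1. Its symplectic form is $\omega_Z+\beta$, where $\beta$ is a closed anti-self-dual form on $X$ of constant length less than $\sqrt2$, possibly zero.

(M) The universal cover of $M$ is $\Sigma\times\mathbb R^4$, with the structure associated in §5.2 to a complete maximal spacelike surface $\Sigma\to\mathbb H^{2,2}$.

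Conversely, all structures in these two families are SHF with $J$-invariant Ricci tensor.

I do not know whether the sign hypothesis in Theorem 5 can be removed.

Theorem 1(a) and the inequality in Theorem 2 are short consequences of the pointwise form of Sekigawa's formula proved in [ADM]. The inequality is modelled on Bryant's for closed $G_2$-structures [Br]. The construction in §5.2 is a six-dimensional analogue of Ball's construction of closed $G_2$-structures from maximal spacelike submanifolds [Ba1]. The use in §7 of a form built from eigenbundle connection forms follows an idea of de Almeida and Brito [AB].

## 2. Basic formulas

A prime denotes the $J$-invariant part of a tensor, and a double prime the anti-invariant part. Two-forms are normed so that $|\omega|^2=n$. Symmetric tensors carry the tensor norm. Put
$$\rho=\mathrm{Ric}'(J\cdot,\cdot),\qquad \psi=\nabla^*\nabla\omega,\qquad \phi(X,Y)=\langle\nabla_{JX}\omega,\nabla_Y\omega\rangle,\qquad \tau=\tfrac12|\nabla\omega|^2 .$$
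Then $|\mathrm{Ric}'|^2=2|\rho|^2$, and $\phi$ has type $(1,1)$. We use the standard relations
$$\rho^*=\rho+\tfrac12\psi=\gamma+\tfrac12\phi,\qquad \langle\phi,\omega\rangle=\tau,\qquad\langle\psi,\omega\rangle=2\tau,\qquad s=2h-\tau. \tag{2.1}$$

Let $W$ be the component of the Riemann tensor of type $(4,0)+(0,4)$. By [ADM, Proposition 1], every almost Kähler manifold satisfies
$$\begin{aligned}&2\Delta\tau+4\delta\big(J\delta(J\,\mathrm{Ric}'')\big)-8\delta\langle\rho^*,\nabla_\cdot\,\omega\rangle\\&\qquad=2|\mathrm{Ric}''|^2-8|W|^2-|\phi|^2-|\psi|^2+4\langle\rho,\phi-\psi\rangle .\end{aligned}\tag{2.2}$$
The left side is a divergence. Since $\nabla_X\omega$ is anti-invariant, the third term on the left vanishes when $\gamma''=0$.

### Structure equations in dimension six

Let $n=3$, and let $\theta^i$ be a unitary coframe, so that $\omega=i\sum\theta^j\wedge\bar\theta^j$. Repeated indices are summed. Put
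$$\Psi=\theta^1\wedge\theta^2\wedge\theta^3,\qquad \Theta^l=\tfrac12\epsilon_{ljk}\theta^j\wedge\theta^k,\qquad [H]=iH_{kl}\,\theta^l\wedge\bar\theta^k$$
for any matrix $H$.

The Levi-Civita connection has the form
$$\nabla\theta^i=-\alpha_{ij}\otimes\theta^j-\xi_{ij}\otimes\bar\theta^j,$$
with $\alpha$ skew-Hermitian and $\xi$ skew-symmetric. Hence $\nabla\omega=i\xi_{ij}\otimes\bar\theta^i\wedge\bar\theta^j+\text{conjugate}$. The equation $d\omega=0$ says that $\xi_{ij}=-\epsilon_{ijm}A_{km}\bar\theta^k$ for a trace-free complex matrix $A$. Thus
$$d\theta^i=-\alpha_{ij}\wedge\theta^j+A_{il}\bar\Theta^l,\qquad \operatorname{tr}A=0. \tag{2.3}$$
Here $\alpha$ is the Chern connection and $A$ represents the Nijenhuis tensor. The Chern curvature is $R=d\alpha+\alpha\wedge\alpha$, and $\gamma=i\operatorname{tr}R$.

Under $\theta\mapsto U\theta$, the matrix $A$ becomes $(\det U)UAU^{-1}$. Its Chern derivative is therefore
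$$DA=dA+\alpha A-A\alpha+(\operatorname{tr}\alpha)A=:A_{,k}\theta^k+A_{,\bar k}\bar\theta^k .$$

The expression for $\nabla\omega$ gives $\phi=2i\,\xi_{ij}\wedge\bar\xi_{ji}$. Differentiating $\nabla\omega$ and keeping the $(1,1)$-part gives $\psi'=4[Q]$, where $Q_{jp}$ is the Hermitian product $\langle\xi_{ij},\xi_{ip}\rangle$. With $|A|^2=\operatorname{tr}AA^*$, these become
$$\phi=4[AA^*],\qquad \psi'=4\big[\,|A|^2I-A^*A\,\big],\qquad \tau=4|A|^2. \tag{2.4}$$

Differentiating (2.3) gives $R_{ij}\wedge\theta^j=D(A_{il}\bar\Theta^l)$. The parts of types $(0,3)$ and $(1,2)$ are
$$A_{il,\bar l}=0,\qquad R_{ij}^{0,2}=A_{il,j}\bar\Theta^l. \tag{2.5}$$
Equation (2.3) also gives
$$d\Psi+\operatorname{tr}\alpha\wedge\Psi=A_{il}\bar\Theta^l\wedge\Theta^i=-[A]\wedge\omega. \tag{2.6}$$
So $\Psi$ is GCY exactly when $\operatorname{tr}\alpha=0$. It is SHF exactly when, in addition, $A=A^*$.

Call $A$ *Codazzi* if $A_{ij,k}=A_{ik,j}$. We use the same term for $A^*$, whose derivative is $(A^*)_{ij,k}=\overline{A_{ji,\bar k}}$.

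**Lemma 6.**

1. $A$ is Codazzi if and only if $\mathrm{Ric}''=0$ and $\gamma''=0$.
2. $A^*$ is Codazzi if and only if $W=0$.
3. An SHF structure has $J$-invariant Ricci tensor if and only if $d[A]$ has type $(3,0)+(0,3)$.

*Proof.* The off-diagonal block of the Levi-Civita curvature is
$$\mathcal R(\theta^i\wedge\theta^j)=D\xi_{ij}=-\epsilon_{ijm}\big(DA_{km}\wedge\bar\theta^k+A_{km}\bar A_{kl}\Theta^l\big).$$
Its $(0,2)$-part vanishes exactly when $A_{km,\bar l}$ is symmetric in $k,l$. This proves (2).

Put $C_{jk}=\epsilon_{jml}A_{km,l}$, so that $A$ is Codazzi exactly when $C=0$. Contracting the $(1,1)$-part of the displayed formula gives $\mathrm{Ric}_{\bar j\bar k}=-C_{jk}-C_{kj}$. Since $\operatorname{tr}A=0$, we have $\epsilon_{pjk}C_{jk}=-A_{kp,k}$. By (2.5), $\gamma^{0,2}=iA_{kp,k}\bar\Theta^p$. Thus the symmetric and skew parts of $C$ are equivalent to $\mathrm{Ric}''$ and $\gamma''$. This proves (1).

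Finally, the $(2,1)$-part of $d[A]$ is $iA_{kl,m}\theta^m\wedge\theta^l\wedge\bar\theta^k$. For an SHF structure, $[A]$ is real and $\gamma=0$, so (3) follows from (1). ∎

## 3. Proof of Theorem 1

**(a)** Both $s$ and $h$ are constant, so $\tau$ is constant by (2.1). Since also $\mathrm{Ric}''=0$ and $\gamma''=0$, the left side of (2.2) vanishes pointwise. Using $\rho=\frac{s}{2n}\omega$, (2.1) and the Cauchy–Schwarz inequality, we obtain
$$0=8|W|^2+|\phi|^2+|\psi|^2+\frac{2s\tau}{n}\ \ge\ \frac{\tau(5\tau+2s)}n=\frac{\tau(3\tau+4h)}n .$$
As $h\ge0$, it follows that $\tau=0$. In the GCY case the Chern connection is then the Levi-Civita connection, and $\Psi$ is parallel.

For (b) we need an algebraic lemma.

**Lemma 7.** If a trace-free complex $3\times3$ matrix satisfies $AA^*+A^*A=2a^2I$ with $a>0$, then $A^*A=a^2I$.

*Proof.* The hypothesis implies $A^2A^*=A^*A^2$. Hence the trace-free Hermitian matrix $K=AA^*-A^*A$ anticommutes with $A$ and with $A^*$.

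Suppose that $K$ has an eigenvector $v$ with eigenvalue $k\ne0$. One of $Av$, $A^*v$ is nonzero, and it is an eigenvector with eigenvalue $-k$. So $K=\operatorname{diag}(k,-k,0)$ in a unitary basis. By anticommutation, only $A_{12},A_{21},A_{33}$ can be nonzero. Then $\operatorname{tr}A=0$ gives $A_{33}=0$, and the $(3,3)$ entry of the hypothesis gives $a=0$. This contradiction shows that $K=0$. ∎

**(b)** Suppose first that $\rho^*$ is proportional to $\omega$. Then so is $\psi=2(\rho^*-\rho)$. By (2.4), $A^*A$ is scalar, and hence so is $AA^*$. Thus $\phi$ and $\gamma$ are proportional to $\omega$.

In either case, therefore, $\gamma=\kappa\omega$. Since $d\gamma=0$, the function $\kappa$ is constant. So is $\tau$, by (2.1).

Suppose that $\tau>0$. The form $\phi-\psi=2(\rho-\gamma)$ is proportional to $\omega$, so (2.4) shows that $AA^*+A^*A$ is scalar. By Lemma 7, $A^*A=a^2I$ for a constant $a>0$. By Lemma 6, $A$ is Codazzi. Using (2.5), we find
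$$a^2\operatorname{tr}(A^{-1}A_{,k})=\bar A_{ij}A_{ij,k}=\bar A_{ij}A_{ik,j}=(A^*A)_{jk,j}-\overline{A_{ij,\bar j}}\,A_{ik}=0 .$$
The one-form
$$\operatorname{tr}(A^{-1}DA)=d\log\det A+3\operatorname{tr}\alpha$$
is imaginary, because $|\det A|=a^3$ is constant. We have just shown that its $(1,0)$-part vanishes, so it is zero. Differentiating gives $\gamma=0$. Part (a) now gives $\tau=0$, a contradiction. ∎

## 4. Proofs of Theorems 2 and 3

The following positivity property is where dimension six enters.

**Lemma 8.** For $n=3$,
$$F:=|\phi|^2+|\psi'|^2-2|\phi-\psi'|^2=16\big(|A|^4-|\operatorname{tr}A^2|^2\big)\ \ge\ 0 .$$
Equality holds exactly when $A$ is a complex multiple of a Hermitian matrix.

*Proof.* Put $t=|A|^2$, $p_1=\operatorname{tr}(AA^*AA^*)$ and $p_2=\operatorname{tr}(A^2A^{*2})$. By (2.4),
$$F/16=p_1+(t^2+p_1)-2(2p_1+2p_2-t^2)=3t^2-2p_1-4p_2 .$$
Every trace-free $3\times3$ matrix $X$ satisfies $\operatorname{tr}X^4=\frac12(\operatorname{tr}X^2)^2$. For $X=xA+yA^*$, the coefficient of $x^2y^2$ gives
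$$2p_1+4p_2=|\operatorname{tr}A^2|^2+2t^2 .$$
This proves the formula. The remaining claims are the Cauchy–Schwarz inequality for $\operatorname{tr}A^2=\langle A,A^*\rangle$. ∎

### Proof of Theorem 3

Write $\gamma=\kappa\omega+b$ with $b$ exact. Put $f=\langle b,\omega\rangle$ and $\chi=\frac12(\phi-\psi')$. Then $\int f=0$, and (2.1) gives
$$\rho=\kappa\omega+b'+\chi,\qquad \psi''=2b'',\qquad \langle\chi,\omega\rangle=-\tfrac12\tau,\qquad \tfrac12s=3\kappa+f-\tfrac12\tau .$$
Integrating (2.2) therefore yields
$$0=\int\Big(8|W|^2+F+4|b''|^2+4\kappa\tau-8\langle b',\chi\rangle\Big). \tag{4.1}$$

We evaluate the last term. The identity $\int b\wedge b\wedge\omega=0$ reads
$$\int|b'|^2=\int\big(f^2+|b''|^2\big). \tag{4.2}$$
The tensor $\mathrm{Ric}-\frac s2g$ is divergence-free and $J$-invariant. Its contraction with $\nabla\omega$ in two indices vanishes, since $\nabla\omega$ has type $(3,0)+(0,3)$. Hence $\rho-\frac s2\omega$ is coclosed, and so $\int\langle b,\rho\rangle=\frac12\int fs$. It follows that
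$$\int\langle b',\chi\rangle=\int\Big(f^2-\tfrac12f\tau-|b'|^2\Big)=-\int\Big(\tfrac12f\tau+|b''|^2\Big).$$
Substituting in (4.1), we get
$$0=\int\Big(8|W|^2+F+12|b''|^2+4\kappa\tau+4f\tau\Big). \tag{4.3}$$

If $h$ is constant, then $f=0$. If $s$ is constant, then $\tau-2f$ is constant. In both cases $\int f\tau=2\int f^2$. By Lemma 8 and (4.3), all of $W$, $F$, $b''$, $\kappa\tau$ and $f$ vanish. By (4.2), $b=0$. If $\kappa>0$, then $\tau=0$ and $M$ is Kähler–Einstein.

Now let $\kappa=0$. Equation (2.2) reduces to $\Delta\tau=0$, so $s=-\tau$ is constant. If $\tau=0$, then $M$ is Ricci-flat Kähler.

Suppose that $\tau>0$. Since $\gamma=0$, we may work locally in a coframe with $\operatorname{tr}\alpha=0$. Since $F=0$, we have $A^*=e^{-2i\vartheta}A$ for a smooth local real function $\vartheta$. By Lemma 6, both $A$ and $A^*$ are Codazzi. Hence
$$\vartheta_{,k}A_{ij}=\vartheta_{,j}A_{ik}.$$
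Wherever $d\vartheta\neq0$, this forces $\operatorname{rank}A\le1$. But a nonzero trace-free Hermitian matrix has rank at least two. So $\vartheta$ is constant, and $e^{-i\vartheta}\Psi$ is a local SHF form.

The condition $A=A^*\ne0$ determines a unit $(3,0)$-form up to sign. These local forms therefore define a global one on $M$ or on a double cover. ∎

### Proof of Theorem 2

When $\gamma=0$, we have $2\rho=\phi-\psi$ and $s=-\tau$. Writing a subscript $0$ for the part orthogonal to $\omega$, we get
$$|\phi|^2+|\psi|^2-4\langle\rho,\phi-\psi\rangle=\tfrac12|\phi+\psi|^2-6|\rho|^2=\tfrac12|(\phi+\psi)_0|^2+\frac{9s^2}{2n}-3|\mathrm{Ric}'|^2 .$$
Integrating (2.2) and using $|\mathrm{Ric}|^2=|\mathrm{Ric}_0|^2+\frac{s^2}{2n}$ gives
$$3\int\Big(|\mathrm{Ric}_0|^2-\frac{s^2}{n}\Big)=\int\Big(|\mathrm{Ric}''|^2+8|W|^2+\tfrac12|(\phi+\psi)_0|^2\Big).$$
This proves the inequality and shows that equality forces $\mathrm{Ric}''=0$.

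Conversely, let $n=3$ and $\mathrm{Ric}''=0$. The proof of Theorem 3 shows that $W=0$ and that $A$ is normal. By (2.4), $(\phi+\psi)_0=0$, so equality holds.

The compact six-manifolds constructed in §6 have $\gamma=0$ and Ricci eigenvalues $(-2,-2,0,0,0,0)$. A product of $k$ copies has $n=3k$, $s=-4k$ and $|\mathrm{Ric}_0|^2=16k/3=s^2/n$. This proves optimality. ∎

## 5. Two families of extremal structures

### 5.1 Twistor spaces

Let $X$ be an oriented Riemannian four-manifold. Its twistor space $Z$ is the quotient of the oriented orthonormal frame bundle by $\mathrm U(2)$. A local section over $Z$ gives complex tautological forms $e^2,e^3$ and Levi-Civita forms $\alpha_{ab},\zeta$, where $a,b\in\{2,3\}$ and $(\alpha_{ab})$ is skew-Hermitian. They satisfy
$$\begin{gathered}de^2=-\alpha_{2b}\wedge e^b-\zeta\wedge\bar e^3,\qquad de^3=-\alpha_{3b}\wedge e^b+\zeta\wedge\bar e^2,\\ \mathcal R_X(e^2\wedge e^3)=d\zeta+(\alpha_{22}+\alpha_{33})\wedge\zeta .\end{gathered}\tag{5.1}$$

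As the point of $Z$ varies in a fibre, the real and imaginary parts of $e^2\wedge e^3$ span $\Lambda^+$. So the condition $\mathcal R_X(e^2\wedge e^3)=-e^2\wedge e^3$ on $Z$ says that $\mathcal R_X=-\mathrm{Id}$ on $\Lambda^+$. Equivalently, $X$ is Einstein with $W^+=0$ and $s_X=-12$.

Put
$$c=1/\sqrt2,\qquad e^1=-\bar\zeta/c,\qquad \alpha_{11}=-\alpha_{22}-\alpha_{33},\qquad \alpha_{1a}=\alpha_{a1}=0 .$$
Then (5.1), together with this curvature condition, is exactly the following statement:
$$(e^1,e^2,e^3)\ \text{satisfies (2.3) with matrix}\ c\operatorname{diag}(2,-1,-1). \tag{5.2}$$

Assume that (5.2) holds. Let $J$ be the almost complex structure with $(1,0)$-forms $e^j$; this is the Eells–Salamon structure. Set
$$\omega_1=ie^1\wedge\bar e^1,\qquad \omega_H=ie^a\wedge\bar e^a,\qquad \omega_Z=\omega_1+\omega_H,\qquad \Psi_Z=e^1\wedge e^2\wedge e^3 .$$
By (5.2),
$$d\omega_1=-d\omega_H=4c\,\mathrm{Im}\Psi_Z,\qquad d\Psi_Z=c\,(\omega_H^2-\omega_1\wedge\omega_H). \tag{5.3}$$

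Let $\beta$ be the pullback of a closed anti-self-dual form on $X$ with $|\beta|^2=2k^2$, where $k\in[0,1)$ is constant. It is a horizontal $(1,1)$-form with eigenvalues $\pm k$. Therefore
$$\omega=\omega_Z+\beta,\qquad \Psi=\sqrt{1-k^2}\,\Psi_Z$$
is an SHF structure. Its Nijenhuis tensor has rank three.

We have $\beta\wedge\omega_H=0$ and $\beta^2=-k^2\omega_H^2$. So the injective map $\cdot\wedge\omega$ sends the space of constant linear combinations of $\omega_1,\omega_H,\beta$ onto the space of constant linear combinations of $\omega_1\wedge\omega_H,\ \omega_H^2,\ \omega_1\wedge\beta$. By (2.6) and (5.3), $[A]$ lies in the first space. Hence $d[A]$ is a multiple of $\mathrm{Im}\Psi$, and $\mathrm{Ric}$ is $J$-invariant by Lemma 6.

The case $\beta=0$ is the classical one [DM].

### 5.2 Maximal surfaces

Let $(V,\omega_V)$ be a symplectic vector space of dimension four. On
$$\Lambda_0=\{a\in\Lambda^2V^*: a\wedge\omega_V=0\}$$
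define $q$ by $a\wedge b=q(a,b)\,\omega_V^2$. This form has signature $(2,3)$. Let $\mathbb H^{2,2}=\{a\in\Lambda_0:q(a,a)=-1\}$.

Let $u:\Sigma\to\mathbb H^{2,2}$ be a spacelike immersion of a surface, so that $g_\Sigma=u^*q$ is positive definite. It is *maximal* if its mean curvature vanishes. Equivalently, $\operatorname{tr}_{g_\Sigma}\operatorname{Hess}u=2u$.

Each positive plane in $\Lambda_0$ is the space of real parts of $(2,0)$-forms for a unique $\omega_V$-compatible complex structure on $V$. Let $J_p$ correspond to the plane $du(T_p\Sigma)$, and let $g_p$ be the associated inner product on $V$.

The form $u(p)$ is $q$-orthogonal to this plane, so it is a primitive $(1,1)$-form for $J_p$. Its eigenvalues are $\pm1$, because $q(u,u)=-1$. Locally on $\Sigma$ we can therefore choose $(1,0)$-forms $\theta^1,\theta^3:\Sigma\to V^*\otimes\mathbb C$ with
$$\omega_V=i(\theta^1\wedge\bar\theta^1+\theta^3\wedge\bar\theta^3),\qquad u=i(\theta^1\wedge\bar\theta^1-\theta^3\wedge\bar\theta^3). \tag{5.4}$$
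Define a complex one-form $\theta^2$ on $\Sigma$ by
$$du=i\sqrt2\,\big(\theta^2\otimes\theta^1\wedge\theta^3-\bar\theta^2\otimes\bar\theta^1\wedge\bar\theta^3\big). \tag{5.5}$$
Then $g_\Sigma=2|\theta^2|^2$. Give $\Sigma$ the complex structure for which $\theta^2$ has type $(1,0)$, with area form $\omega_\Sigma=i\theta^2\wedge\bar\theta^2$.

Regard $\theta^1,\theta^2,\theta^3$ as a unitary coframe on $\Sigma\times V$. The resulting structure
$$g=g_\Sigma+g_p,\qquad\omega=\omega_\Sigma+\omega_V,\qquad \Psi=\theta^1\wedge\theta^2\wedge\theta^3=\tfrac{i}{\sqrt2}\,\partial_\Sigma u$$
does not depend on the choices made. It is invariant under translations of $V$ and natural under $\mathrm{Sp}(V)$.

**Proposition 9.** This structure is SHF. The immersion $u$ is maximal if and only if $[A]=u/\sqrt2$, and in that case $\mathrm{Ric}=-2g_\Sigma$.

*Proof.* Clearly $d\omega=0$. Regard $u$ as a two-form on $\Sigma\times V$. Then (5.5) says that $du=2\sqrt2\,\mathrm{Im}\Psi$, so the structure is SHF. Moreover,
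$$d\Psi=-\tfrac{i}{\sqrt2}\,\partial_\Sigma\bar\partial_\Sigma u=-\tfrac1{2\sqrt2}\,(\operatorname{tr}\operatorname{Hess}u)\wedge\omega_\Sigma=-\tfrac1{2\sqrt2}\,(\operatorname{tr}\operatorname{Hess}u)\wedge\omega .$$
The last step uses that $\operatorname{tr}\operatorname{Hess}u$ takes values in $\Lambda_0$. Comparison with (2.6) proves the equivalence.

If $u$ is maximal, then $d[A]=2\,\mathrm{Im}\Psi$, so $\mathrm{Ric}$ is $J$-invariant by Lemma 6. Since $A=\operatorname{diag}(1,0,-1)/\sqrt2$, equations (2.1) and (2.4) give
$$\rho=2\big[\,2A^2-|A|^2I\,\big]=-2\omega_\Sigma .\qquad ∎$$

## 6. Proof of Theorem 4

We use two known results. A representation of a closed surface group is called maximal if its Toledo invariant is maximal.

* There is a closed oriented surface $S$ of genus at least two and a maximal representation $r:\pi_1S\to\mathrm{Sp}(4,\mathbb R)$ whose image is Zariski dense and contained in $\mathrm{Sp}(4,\mathbb Z)$ ([Au]; see also [LT]).
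* Every maximal representation $\pi_1S\to\mathrm{SO}_0(2,3)$ admits an equivariant maximal spacelike embedding $\widetilde S\to\mathbb H^{2,2}/\pm1$ [CTT].

Take $V=\mathbb R^4$. The action on $\Lambda_0$ is the double cover $\mathrm{Sp}(4,\mathbb R)\to\mathrm{SO}_0(2,3)$, so the second result applies to $r$. Lift the embedding to a map $u:\Sigma=\widetilde S\to\mathbb H^{2,2}$. This lift is equivariant up to a sign character. After replacing $S$ by a double cover if necessary, it is equivariant, and $r$ still has Zariski-dense image.

The group $\pi_1S\ltimes_r\mathbb Z^4$ acts freely, properly and cocompactly on $\Sigma\times V$. It preserves the structure of §5.2. The quotient $M$ is a $T^4$-bundle over $S$. By Proposition 9, it is SHF and non-Kähler, and its Ricci tensor is $J$-invariant.

Suppose that the metric of $M$ is locally homogeneous. A complete, simply connected, locally homogeneous Riemannian manifold is homogeneous [Si], so $\Sigma\times V$ is homogeneous.

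Every isometry preserves the eigenspaces of $\mathrm{Ric}=-2g_\Sigma$, and hence preserves both product foliations. The fibres $\{p\}\times V$ are Euclidean. So every isometry has the form
$$(p,v)\mapsto(f(p),Lv+w),$$
where $f$ is an isometry of $\Sigma$ and $L:(V,g_p)\to(V,g_{f(p)})$ is a linear isometry for every $p$. The pairs $(f,L)$ form a Lie group $G$ that acts transitively on $\Sigma$, and
$$\dim G\le\dim\operatorname{Isom}(\Sigma)+\dim \mathrm O(4)\le9 .$$

Let $\mathfrak l\subset\mathfrak{gl}(V)$ be the image of the Lie algebra of $G$. All the $g_p$ have the same volume form, so $\mathfrak l\subset\mathfrak{sl}(V)$. The subalgebra $\mathfrak l$ is normalized by $r(\pi_1S)$, and hence by $\mathrm{Sp}(V)$.

As an $\mathrm{Sp}(V)$-module, $\mathfrak{sl}(V)=\mathfrak{sp}(V)\oplus\mathfrak m$. The summands are irreducible of dimensions $10$ and $5$, and $[\mathfrak m,\mathfrak m]=\mathfrak{sp}(V)$. Since $\mathfrak l$ is a subalgebra of dimension at most $9$, it is zero.

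Thus $L=I$ on the identity component of $G$, which is still transitive on $\Sigma$. So $g_p$ is independent of $p$. Then $r(\pi_1S)$ is a group of integer matrices preserving an inner product, and is finite. This contradicts Zariski density. ∎

## 7. Proof of Theorem 5

The converse statement was proved in §5. The two families are disjoint, because their Nijenhuis tensors have ranks three and two.

Let $M$ satisfy the hypotheses. We use coframes with $\theta^1\wedge\theta^2\wedge\theta^3=\Psi$, so that $\operatorname{tr}\alpha=0$. The matrix $A$ is Hermitian and Codazzi. By Theorem 3, $|A|$ is a positive constant.

Replacing $\Psi$ by $-\Psi$ replaces $A$ by $-A$, so we may assume that $\det A\ge0$. The eigenvalues of $A$ then satisfy
$$\lambda_1>0\ge\lambda_2\ge\lambda_3,\qquad |\lambda_k|\le\lambda_1 .$$
In particular, $\lambda_1$ is simple everywhere, and its eigenspaces form a smooth line bundle.

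### 7.1 A divergence identity

Use coframes adapted to this line bundle, so that $A_{1a}=A_{a1}=0$ for $a=2,3$. The two-form
$$\eta=\sum_a\alpha_{1a}\wedge\alpha_{a1}$$
is independent of the adapted coframe, so it is globally defined. Put $\nu=\bar\Psi\wedge\Psi$, a nonzero constant multiple of the volume form, and $\mu_a=\lambda_1-\lambda_a$.

**Lemma 10.** At any point, in an adapted coframe that diagonalizes $A$ at that point,
$$d(\eta\wedge\Psi)=\sum_{a=2}^3\sum_{k=1}^3\frac{(\mu_a+\lambda_k)|A_{1a,k}|^2+(\mu_a-\lambda_k)|A_{a1,k}|^2}{\mu_a^2}\ \nu . \tag{7.1}$$

*Proof.* At the point, $DA_{a1}=\mu_a\alpha_{a1}$ and $DA_{1a}=-\mu_a\alpha_{1a}$, with no sum over $a$. Since $A$ is Hermitian,
$$\alpha_{a1}=\frac{A_{a1,k}\theta^k+\overline{A_{1a,k}}\,\bar\theta^k}{\mu_a},\qquad \alpha_{1a}=-\frac{A_{1a,k}\theta^k+\overline{A_{a1,k}}\,\bar\theta^k}{\mu_a}. \tag{7.2}$$
We have $R_{11}=d\alpha_{11}+\eta$. The second Bianchi identity therefore gives
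$$d\eta=dR_{11}=\sum_a(\alpha_{a1}\wedge R_{1a}-\alpha_{1a}\wedge R_{a1}).$$
By (2.5) and the Codazzi equation, $R_{ij}\wedge\Psi=A_{ij,l}\bar\Theta^l\wedge\Psi$. Hence
$$d\eta\wedge\Psi=\sum_{a,k}\frac{|A_{1a,k}|^2+|A_{a1,k}|^2}{\mu_a}\ \nu .$$

Next, $d\Psi=\sum_k\lambda_k\bar\Theta^k\wedge\Theta^k$, and $\theta^k\wedge\bar\theta^k\wedge\bar\Theta^k\wedge\Theta^k=-\nu$ for each $k$. By (7.2), the coefficient of $\theta^k\wedge\bar\theta^k$ in $\eta$ is $-\sum_a(|A_{1a,k}|^2-|A_{a1,k}|^2)/\mu_a^2$. Thus
$$\eta\wedge d\Psi=\sum_{a,k}\lambda_k\frac{|A_{1a,k}|^2-|A_{a1,k}|^2}{\mu_a^2}\ \nu .$$
Adding the two expressions proves the lemma. ∎

Since $\mu_a\ge\lambda_1\ge|\lambda_k|$, every term in the sum (7.1) is nonnegative. By Stokes' theorem, **every term vanishes identically**.

On the open set $U=\{\det A>0\}$, all the coefficients $\mu_a\pm\lambda_k$ are positive. So on $U$ we have $A_{1a,k}=A_{a1,k}=0$ and $\alpha_{1a}=0$. The Codazzi equation then gives
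$$A_{11,a}=A_{1a,1}=0,\qquad A_{11,1}=-\sum_aA_{aa,1}=-\sum_aA_{a1,a}=0 .$$
Thus $\lambda_1$ is locally constant on $U$, and so is $\det A=\lambda_1(\lambda_1^2-\frac12|A|^2)$. By continuity, each component of $U$ is closed in $M$. Hence either $U=M$ or $\det A\equiv0$. In both cases the eigenvalues are constant, and from now on we use coframes that diagonalize $A$.

### 7.2 The case $\det A>0$

Here $\alpha_{1a}=0$. Rescale the metric so that $\sqrt{\lambda_2\lambda_3}=c=1/\sqrt2$. Put
$$x_a=-\frac{\lambda_1}{2\lambda_a},\qquad e^1=\theta^1,\qquad e^a=\sqrt{x_a}\,\theta^a\quad(a=2,3).$$
We claim that this coframe satisfies (5.2), possibly after changing $\alpha_{23}$ and $\alpha_{32}=-\bar\alpha_{23}$.

If $\lambda_2=\lambda_3$, then $x_a=1$ and there is nothing to prove. Otherwise, $DA_{23}=(\lambda_3-\lambda_2)\alpha_{23}$, and all entries of $DA$ other than $DA_{23}$ and $DA_{32}$ vanish. By the Codazzi equation, only $A_{23,3}$ and $A_{32,2}$ among the $A_{ij,k}$ can be nonzero. So $\alpha_{23}=y\theta^3+z\bar\theta^2$ for some functions $y,z$. Substitution in (2.3) gives (5.2), with $\alpha_{23}$ replaced by
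$$x_2^{-1/2}\,y\,e^3+x_3^{-1/2}\,z\,\bar e^2 .$$
This proves the claim.

Define $\omega_1,\omega_H,\omega_Z,\Psi_Z$ from this coframe as in §5.1, and put $\zeta=-c\,\bar e^1$. Then (5.3) and the first line of (5.1) hold on $M$. In particular, $e^2=e^3=0$ defines a foliation by oriented surfaces.

Differentiating $de^1=-\alpha_{11}\wedge e^1+2c\,\bar e^2\wedge\bar e^3$ gives
$$(i\,d\alpha_{11}-\omega_H)\wedge e^1=0 .$$
The form in parentheses is real, so $i\,d\alpha_{11}=\omega_H+f\omega_1$ for a function $f$. Differentiating again and taking the $(3,0)$-part gives $f=1$, by (5.3).

The leaves are therefore complete oriented surfaces of curvature $1$, so they are spheres. Being compact and simply connected, they are the fibres of a smooth bundle $M\to X$ over a compact four-manifold, by Reeb stability.

The connection matrix in the first line of (5.1) takes values in $\mathfrak{so}(4)$. Hence the metric $2(|e^2|^2+|e^3|^2)$ and its orientation descend to $X$. The pair $(e^2,e^3)$ defines local maps from $M$ to the frame bundle of $X$, and these induce a global bundle map $j:M\to Z$ over $X$. By Cartan's lemma, the local maps pull the Levi-Civita forms back to our $\alpha_{ab}$ and $\zeta$.

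Thus $j$ identifies our coframe with that of §5.1. In particular it is a local diffeomorphism. It restricts to a covering $S^2\to S^2$ on each fibre, so it is a diffeomorphism. By (5.2), $X$ is Einstein with $W^+=0$ and $s_X=-12$.

Finally,
$$\beta:=\omega-\omega_Z=\frac{\lambda_3-\lambda_2}{\lambda_1}\ i\,(e^2\wedge\bar e^2-e^3\wedge\bar e^3)$$
is closed and horizontal, so it descends to $X$. It is anti-self-dual. Its length is constant and less than $\sqrt2$, because $|\lambda_3-\lambda_2|<\lambda_1$. This is case (T).

### 7.3 The case $\det A\equiv0$

Rescale so that $A=c\operatorname{diag}(1,0,-1)$ with $c=1/\sqrt2$. The only coefficients in (7.1) that vanish are those of $|A_{12,3}|^2$ and $|A_{21,1}|^2$. Moreover, $A_{12,3}=A_{13,2}=0$. By (7.2), $\alpha_{13}=0$ and $\alpha_{21}=x\theta^1$ for a function $x$. The same argument, applied to $-\Psi$ and the coframe $(\theta^3,\theta^2,\theta^1)$, gives $\alpha_{23}=y\theta^3$.

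Equation (2.3) now reads $d\theta^2=-\alpha_{22}\wedge\theta^2$ and
$$d\begin{pmatrix}\theta^1\\\theta^3\end{pmatrix}=-a\wedge\begin{pmatrix}\theta^1\\\theta^3\end{pmatrix}-B\wedge\begin{pmatrix}\bar\theta^1\\\bar\theta^3\end{pmatrix}, \tag{7.3}$$
where
$$a=\begin{pmatrix}\alpha_{11}&0\\0&\alpha_{33}\end{pmatrix},\qquad B=\begin{pmatrix}\bar x\,\theta^2&-c\,\bar\theta^2\\-c\,\bar\theta^2&\bar y\,\theta^2\end{pmatrix}.$$
Let $E\subset T^*M$ be the rank-four bundle spanned by the real and imaginary parts of $\theta^1,\theta^3$. Replacing $\wedge$ by $\otimes$ on the right of (7.3) defines a connection $\widehat\nabla$ on $E$. Its skew-symmetrization is $d$.

**The connection $\widehat\nabla$ is flat.** Its curvature has the blocks
$$da+B\wedge\bar B\qquad\text{and}\qquad dB+a\wedge B+B\wedge\bar a .$$
Their off-diagonal entries vanish, because $\theta^2\wedge\theta^2=0$ and $\operatorname{tr}\alpha=0$. Their first diagonal entries are $G_1$ and $\chi\wedge\theta^2$, where
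$$G_1=d\alpha_{11}+(|x|^2-c^2)\,\theta^2\wedge\bar\theta^2,\qquad \chi=d\bar x+(2\alpha_{11}-\alpha_{22})\bar x .$$
Define $G_3$ in the same way, using $\alpha_{33}$ and $y$. The identity $d(d\theta^1)=0$ says that
$$G_1\wedge\theta^1+\chi\wedge\theta^2\wedge\bar\theta^1=0 . \tag{7.4}$$

Hence $G_1$ has zero wedge product with $\theta^1\wedge\bar\theta^1$ and with $\theta^1\wedge\theta^2$. Being imaginary, it also has zero wedge product with $\bar\theta^1\wedge\bar\theta^2$. So $G_1$ is a combination of
$$\theta^1\wedge\bar\theta^1,\qquad\theta^1\wedge\bar\theta^2,\qquad\bar\theta^1\wedge\theta^2 .$$
The same holds for $G_3$, with the index $1$ replaced by $3$.

On the other hand, $d\alpha_{22}$ is imaginary and $d\alpha_{22}\wedge\theta^2=0$, so $d\alpha_{22}$ is a multiple of $\theta^2\wedge\bar\theta^2$. Since $\operatorname{tr}\alpha=0$, so is $G_1+G_3$. Comparing monomials gives $G_1=G_3=0$.

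Now (7.4) gives $\chi\equiv z\bar\theta^1\pmod{\theta^2}$ for some function $z$. Differentiating $G_1=0$ gives $d|x|^2\wedge\theta^2\wedge\bar\theta^2=0$. Since $d|x|^2=x\chi+\bar x\bar\chi$, it follows that $xz=0$. Also $\chi=0$ on the interior of $\{x=0\}$. So $z$ vanishes on a dense set, and hence everywhere. Thus $\chi\wedge\theta^2=0$. The remaining diagonal entry vanishes by symmetry, and flatness is proved.

**Reconstruction.** On the universal cover $\widetilde M$, the bundle $E$ has a parallel frame. Parallel one-forms are closed, so this frame consists of the components of $dv$ for a map $v:\widetilde M\to V=\mathbb R^4$.

The equations $\theta^2=0$ and $\theta^1=\theta^3=0$ define two orthogonal foliations. The metric is bundle-like for the first, because $d\theta^2=-\alpha_{22}\wedge\theta^2$. Hence the second is totally geodesic.

By Blumenthal and Hebda [BH], a complete simply connected Riemannian manifold with a totally geodesic foliation whose orthogonal distribution is integrable is diffeomorphic to a product, and the two foliations are the product foliations. So $\widetilde M=\Sigma\times N$, where $v$ depends only on the point of $N$.

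Along $\{p\}\times N$ we have $B=0$, so the metric on $E$ is $\widehat\nabla$-parallel there. Thus $v$ is a local isometry from this complete leaf to $V$ with a constant inner product. It is therefore a diffeomorphism, and $\widetilde M=\Sigma\times V$.

Define $\omega_V$ and $u$ by (5.4). Since $B$ is symmetric, $\omega_V$ is $\widehat\nabla$-parallel, so it is a constant symplectic form on $V$. From (7.3),
$$\widehat\nabla u=2ic\,\big(\theta^2\otimes\theta^1\wedge\theta^3-\bar\theta^2\otimes\bar\theta^1\wedge\bar\theta^3\big).$$
Hence $u$ is a map $\Sigma\to\mathbb H^{2,2}$ satisfying (5.5). It is a spacelike immersion. Its induced metric is that of the leaves $\Sigma\times\{v\}$, which is complete.

The structure on $\widetilde M$ is therefore the one of §5.2. Since $[A]=u/\sqrt2$, Proposition 9 shows that $u$ is maximal. This is case (M), and Theorem 5 is proved. ∎
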